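\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\oK}{\overline K}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textsc{A universal law for the front position in Fisher-KPP equations with nonlocal diffusion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We locate the front of a Fisher-KPP equation with nonlocal diffusion, up to a bounded error in time, by a rule whose form does not depend on the dispersal kernel: the solution passes from $0$ to $1$ where the solution of the linearized equation is of order $t$. For front-like data on the line, no condition is imposed on the tails of the kernel. For compactly supported data in any dimension, a stretched exponential moment is sufficient, and an example shows that some tail condition is necessary. In these results the growth rate may be constant or periodic in time. For the usual fat-tailed kernels we prove the same rule for general time heterogeneities, with no averaging assumption. Bramson's logarithmic delay and the position of accelerating fronts are thus two cases of one theorem. The proof extends the Wiener-Hopf factorization and the cyclic lemma for random walks from half-planes to regions that are only stable under addition.

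\vspace{0.2in}\noindent\textbf{Key words}. Nonlocal diffusion; Fisher-KPP equation; Logarithmic delay; Accelerating fronts; Time heterogeneity.

\vspace{0.1in}\noindent\textbf{2020 Mathematics Subject Classification}. 35B40; 45K05; 35K57; 60G51.
\end{abstract}

\section{Introduction and main results}

This paper is concerned with the position of the invasion front for the equation
\begin{equation}\label{Pb}
\partial_t u(t,x)=\int_{\R^d}K(y)\,[u(t,x-y)-u(t,x)]\dd y+u(t,x)f(t,u(t,x)),\qquad u(0,\cdot)=u_0,
\end{equation}
where $t\ge0$ and $x\in\R^d$. Here $u$ is the density of a population whose individuals jump by $y$ at rate $K(y)$, and $f$ is a per capita growth rate of Fisher-KPP type. We set $\mu(t):=f(t,0)$ and $\oK:=\int K$, and we denote by $v$ the solution of the linearized problem
\begin{equation}\label{Lin}
\partial_t v=K*v-\oK v+\mu(t)v,\qquad v(0,\cdot)=u_0 .
\end{equation}
Our aim is to read the position of the front of $u$ from the explicit function $v$.

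For the equation $\partial_tu=\Delta u+u(1-u)$ of Fisher \cite{Fi} and Kolmogorov, Petrovsky and Piskunov \cite{KPP}, compactly supported data spread with speed $2$ \cite{AW}. Bramson \cite{Br} in one dimension, and G\"artner \cite{Gae} in general, showed that the front is at $|x|=2t-\frac{d+2}{2}\log t+O(1)$.

With nonlocal diffusion the theory has been developed separately for each type of tail. Thin-tailed kernels give a finite spreading speed \cite{We,XLR}. For compactly supported kernels, the logarithmic delay was proved by Graham \cite{Gr} and refined by Roquejoffre \cite{Ro}. A multidimensional version, due to Roquejoffre and Zhang, is reported in \cite[Section 1.1]{Hu}.

Fat-tailed kernels produce acceleration, as shown by Garnier \cite{Ga}; see \cite{CR} for fractional diffusion. Under regularity conditions on the tail, Finkelshtein and Tkachov \cite{FT} and Bouin, Garnier, Henderson and Patout \cite{BGHP} located the front with an error $o(t)$ in time. The error in \cite{BGHP} is bounded under an additional integrability condition. Recently Hu \cite{Hu} obtained a bounded error for even kernels on the line that are comparable to a power of $|x|$. The related theory of branching random walks is divided in the same way. We refer to \cite{AR,Ai,BZ} for light tails, to \cite{BHM} for borderline exponential tails, to \cite{DGH} for stretched exponential tails and to \cite{Du} for regularly varying tails.

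In time heterogeneous media, spreading speeds were studied by Nadin and Rossi \cite{NR} for local diffusion, and by Ducrot and Jin \cite{DJ} and Jin and Zhou \cite{JZ} for thin-tailed kernels. The paper \cite{DJ} is our starting point. It proves a persistence lemma that does not involve the tail of $K$, and suggests using it to study acceleration. That lemma needs a propagating path and a uniform continuity estimate as inputs, and the paths constructed in \cite{DJ} rely on an exponential moment.

In this work we show that a single rule applies to thin and fat tails:
\begin{center}
\emph{the front of $u$ is located where $v(t,x)$ is of order $t$.}
\end{center}
The proof does not use any asymptotic formula for $v$. It therefore covers irregular kernels, for which no such formula is available. No continuity estimate for $u$ is needed either.

We now present our assumptions.

\begin{assumption}[Kernel]\label{AK}
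The function $K:\R^d\to[0,\infty)$ is integrable, and it is bounded from below by a positive constant near the origin.
\end{assumption}

\begin{assumption}[KPP nonlinearity]\label{Af}
The function $f:[0,\infty)\times[0,1]\to\R$ satisfies:
\begin{itemize}
\item[(f1)] $f$ is measurable in $t$, and Lipschitz continuous in $u$ uniformly in $t$;
\item[(f2)] $f(t,1)=0$, and $\inf_{t\ge0}f(t,u)>0$ for each $u\in[0,1)$;
\item[(f3)] $f(t,u)\le\mu(t)$ for all $t$ and $u$.
\end{itemize}
\end{assumption}

\begin{definition}
A Borel function $u_0:\R^d\to[0,1]$ is called \textbf{localized} if it has compact support and $\int u_0>0$. It is called \textbf{front-like} if $d=1$, $u_0(x)=0$ for large $x$, and $\liminf_{x\to-\infty}u_0(x)>0$.
\end{definition}

For $\lambda\in\R^d$, set $L(\lambda):=\int K(y)(e^{\lambda\cdot y}-1)\dd y\in(-\oK,\infty]$. We write $a\wedge b=\min\{a,b\}$.

\begin{assumption}\label{AC}
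One of the following three cases occurs.
\begin{itemize}
\item[(A)] \textbf{(Arbitrary tails)} The datum $u_0$ is front-like. There is $r>0$ such that $t\mapsto\int_0^t(\mu(s)-r)\dd s$ is bounded and $r+L(\lambda)>0$ for all $\lambda\ge0$.
\item[(B)] \textbf{(Arbitrary dimension)} The datum $u_0$ is localized, and $\int K(y)e^{|y|^\beta}\dd y<\infty$ for some $\beta\in(0,1]$. There is $r>0$ such that $t\mapsto\int_0^t(\mu(s)-r)\dd s$ is bounded and $r+L(\lambda)>0$ for all $\lambda\in\R^d$.
\item[(C)] \textbf{(Arbitrary time dependence)} The datum $u_0$ is front-like or localized. There are $C,\eta>0$ and $0<\alpha<1\wedge\frac\eta2$ such that, for all $x\in\R^d$,
\begin{equation}\label{fat}
K(x)\ge C^{-1}e^{-|x|^\alpha},\qquad \int K(y)K(x-y)\big(1+|y|\wedge|x-y|\big)^\eta\dd y\le CK(x).
\end{equation}
\end{itemize}
\end{assumption}

\begin{remark}
The condition $r+L>0$ only prevents the population from being washed away. It holds if $K$ is even, and it holds if $r\ge\oK$ (in \cite{DJ} it is assumed that $r>\oK$). In case (A) it also holds whenever the right tail of $K$ has no exponential moment. The condition on $\mu$ in (A) and (B) holds for constants, for periodic functions and for finite sums of periodic functions.

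Condition \eqref{fat} is a quantitative form of subexponentiality. It holds when $K$ is comparable to $(1+|x|)^{-d-a}$ with $a>0$, to $e^{-\log^a(1+|x|)}$ with $a>1$, or to $e^{-|x|^a}$ with $0<a<1$.
\end{remark}

Our main results are the following.

\begin{theorem}[Upper bounds]\label{Tup}
Let Assumptions \ref{AK}, \ref{Af} and \ref{AC} hold. For every $\theta\in(0,1)$ there is $C>0$ such that
$$
u(t,x)\le C\left(\frac{v(t,x)}{t}\right)^{1-\theta},\qquad\forall t\ge2,\ x\in\R^d .
$$
In case (C) this also holds with $\theta=0$.
\end{theorem}

\begin{theorem}[Lower bounds]\label{Tlow}
Let Assumptions \ref{AK}, \ref{Af} and \ref{AC} hold.
\begin{itemize}
\item[(i)] There is $c>0$ such that
$$
u(t,x)\ge c\min\left\{1,\frac{v(t,x)}{t}\right\}
$$
whenever $t\ge2$ and $v(t,x)\ge te^{-t}$. In case (C) this holds for all $t\ge2$ and $x\in\R^d$.
\item[(ii)] For every $\varepsilon>0$ there is $M>0$ such that $u(t,x)\ge1-\varepsilon$ whenever $t\ge2$ and $v(t,x)\ge Mt$.
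\end{itemize}
\end{theorem}

Together they give the time at which each point is invaded.

\begin{corollary}[Position of the front]\label{Cor}
Let Assumptions \ref{AK}, \ref{Af} and \ref{AC} hold, and set
$$
T(x):=\inf\{t\ge2:\ v(t,x)\ge t\}.
$$
Then $T(x)<\infty$. For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $x\in\R^d$,
$$
u(t,x)\le\varepsilon\ \text{ if }2\le t\le T(x)-C_\varepsilon,\qquad u(t,x)\ge1-\varepsilon\ \text{ if }t\ge T(x)+C_\varepsilon .
$$
\end{corollary}

\begin{remark}
Explicit positions follow whenever $v$ can be estimated. Below, $\asymp$ denotes equality up to bounded factors.

In case (A), suppose that $c^*=\min_{\lambda>0}(r+L(\lambda))/\lambda$ is attained at a point $\lambda^*$ near which $L$ is finite. The Bahadur-Rao estimate \cite{DZ} gives $v(t,c^*t+z)\asymp t^{-1/2}e^{-\lambda^*z}$ for $z=O(\log t)$. The relation $v\asymp t$ then reads $x=c^*t-\frac{3}{2\lambda^*}\log t+O(1)$, which is Bramson's delay. For a radial compactly supported kernel in case (B), the prefactor is $t^{-d/2}$ and the delay is $\frac{d+2}{2\lambda^*}\log t$.

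If $K\asymp(1+|x|)^{-d-a}$ and $u_0$ is localized, then $v\asymp t\,e^{\int_0^t\mu}|x|^{-d-a}$ for $|x|$ larger than a power of $t$. The two factors $t$ cancel, and the front is at $|x|\asymp\exp\big(\frac1{d+a}\int_0^t\mu\big)$, for every $\mu$ allowed by Assumption \ref{Af}.

Cases (A) and (B) apply equally to tails such as $e^{-|x|/\log|x|}$, and to kernels that alternate between thin and fat behaviour along a sequence of scales. To our knowledge no estimate with a bounded error was known for such kernels, even when $f=1-u$.
\end{remark}

\begin{remark}
For localized data the tail condition cannot simply be dropped; see Section \ref{Sex}. We do not know the optimal condition. For thin tails one should not expect the same rule for every $\mu$, since a random time environment changes the logarithmic correction of branching random walks \cite{MM}. Finally, several of the works quoted above go beyond a bounded error for their particular kernels. We do not address that finer question.
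\end{remark}

The factor $t$ has a classical origin. A random walk bridge with $t$ steps stays on one side of its chord with probability $1/t$, because exactly one cyclic rotation of its increments does so \cite{Sp}. McDiarmid \cite{Mc} and Addario-Berry and Reed \cite{AR} used this fact for branching random walks with light tails, where the front is almost a straight line in space-time. For a general kernel it is far from straight. What remains true is that the invaded region, suitably defined, is stable under addition. We show that this property is enough for the Spitzer-Baxter formula \cite{Sp,Ba} to produce an exact solution of the linear problem outside that region. This gives the upper bound. For the lower bound we adapt the ladder decomposition of a random walk to find a good rotation. The errors due to the curved boundary are controlled by two key lemmas. Case (C) is simpler, since a single large jump dominates there.

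The paper is organized as follows. Section 2 collects properties of the linear problem and proves the key lemmas. Section 3 contains the proofs of the theorems and of the corollary, followed by the counterexample.

\section{Preliminaries and key lemmas}

Assumptions \ref{AK}, \ref{Af} and \ref{AC} are in force until Section \ref{Sex}. The positive constants $c,C$ may depend on $K$, $f$, $u_0$ and on the parameters fixed in each statement. They never depend on the time and space variables. The open ball of radius $R$ centred at $0$ is denoted by $B_R$.

\subsection{Comparison principle and the linear problem}

Solutions are bounded Borel functions that satisfy the equation, integrated in time, at every $x$. Convolution by $K$ is a bounded positive operator, so existence, uniqueness and the comparison principle follow from Picard iteration and Gronwall's lemma. Note that $f\ge0$, that $f(t,u)\ge\mu(t)-Cu$, and that $0<\mu_0:=\inf\mu\le\sup\mu<\infty$.

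Set $D:=(-\infty,0]$ for front-like data and $D:=B_1$ for localized data. After a translation or a dilation, which may require a slight increase of $\alpha$ in \eqref{fat}, we assume that $u_0\le\1_D$.

Let $(S_t)$ be the compound Poisson process with jump intensity $K(y)\dd y$ and $S_0=0$. Let $(\mathcal F_t)$ be its filtration and $\nu_t$ its number of jumps in $[0,t]$. The law of $S_t$ is $P_t=e^{-\oK t}\sum_{j\ge0}\frac{t^j}{j!}K^{*j}$. Define
$$
m(t):=\int_0^t\mu(s)\dd s,\qquad p(t,x):=P_t*\1_D(x)=\PP(x-S_t\in D),\qquad \Gamma(t,x):=\frac{e^{m(t)}p(t,x)}{t}.
$$
By comparison,
\begin{equation}\label{basic}
u(t)\le v(t)=e^{m(t)}P_t*u_0,\qquad u(t+s)\ge P_s*u(t)\ge e^{-\oK s}u(t).
\end{equation}
By Assumption \ref{AK}, on any given ball some power $K^{*j}$ is bounded from below by a positive constant. Hence $p(t,\cdot)>0$ for $t>0$, and $P_1*u_0\ge\varepsilon_0\1_D$ for some $\varepsilon_0>0$. It follows that
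\begin{equation}\label{vG}
u(1)\ge\varepsilon_0\1_D,\qquad c\,\Gamma(t-1,x)\le\frac{v(t,x)}t\le\Gamma(t,x)\quad(t\ge2).
\end{equation}
Fix $k_0$ such that $K^{*k_0}*\1_D\ge c\1_{D+B_3}$. Shifting the index by $k_0$ in the series for $P_t$ gives
\begin{equation}\label{insert}
p(t,x)\ge c\,\E\big[(1+\nu_t/t)^{-k_0};\ x-S_t\in D+B_3\big],\qquad t\ge1 .
\end{equation}

We also need the function
$$
\hat p(t,y):=\inf_{x\in y+D}p(t,x).
$$
It equals $p(t,y)=\PP(S_t\ge y)$ if $D=(-\infty,0]$, and it is upper semicontinuous in $y$ if $D=B_1$. It is positive for $t>0$, and $\hat p(t,0)\ge e^{-\oK t}$. Convolving the inequality $p(t,\cdot)\ge\hat p(t,y)\1_{y+D}$ with $P_s$ yields
\begin{equation}\label{super}
p(s+t,x+y)\ge p(s,x)\,\hat p(t,y),\qquad \hat p(s+t,x+y)\ge\hat p(s,x)\,\hat p(t,y).
\end{equation}

Let $\PP_{t,x}:=\PP(\,\cdot\mid x-S_t\in D)$, with expectation $\E_{t,x}$. Under this law the path $X_s:=x-S_t+S_s$ goes from $D$ to $x$. We shall use the following facts.
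\begin{itemize}
\item[(P1)] Given the unordered collection of jumps, their times are independent and uniform on $[0,t]$. In particular, increments over disjoint time intervals of equal length are exchangeable.
\item[(P2)] On $\mathcal F_s$ the density of $\PP_{t,x}$ is $p(t-s,x-S_s)/p(t,x)$. The increment $S_t-S_s$ has law $p(s,x-y)P_{t-s}(\mathrm dy)/p(t,x)$. Given $X_s$, the process $S$ on $[0,s]$ has law $\PP_{s,X_s}$.
\item[(P3)] Set $h(t,x):=1+t^{-1}\log(1/p(t,x))$. If $0<s\le t$ and $F\ge0$ is $\mathcal F_s$-measurable, then
$$\E_{t,x}F\le\log\E e^F+2s\,h(t,x).$$
In particular, $\E_{t,x}\nu_s\le Cs\,h(t,x)$.
\end{itemize}
To prove (P3), add the copies of $F$ on $j=\lfloor t/s\rfloor\ge t/(2s)$ disjoint intervals. By (P1) and Jensen's inequality, $j\,\E_{t,x}F\le\log\big((\E e^F)^j/p(t,x)\big)$.

Our first lemma deals with fat tails. Let $y_*$ be the largest jump in $[0,t]$, in norm. In case (C) we fix $\beta\in(\alpha,1\wedge\frac\eta2)$, and we let $\Sigma$ be the sum of $|y|^\beta$ over all the other jumps $y$ in $[0,t]$.

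\begin{lemma}\label{Lfat}
In case (C) one has, for all $t\ge1$ and $x\in\R^d$,
$$
\E_{t,x}\nu_t\le Ct,\qquad \E_{t,x}\Sigma\le Ct,\qquad \hat p(t,x)\ge c\exp\big(-|x|^\alpha-Ct^{\alpha/\beta}\big).
$$
\end{lemma}

\begin{proof}
Let $\Pi:=\sum_{i\ne j}(1+|y_i|\wedge|y_j|)^\eta$, where the $y_i$ are the jumps in $[0,t]$. Merging two jumps by means of \eqref{fat}, we get for $n\ge2$
$$
\E[\Pi;\ \nu_t=n,\ x-S_t\in D]\le Ct(n-1)\,\PP(\nu_t=n-1,\ x-S_t\in D).
$$
Thus $\E_{t,x}\Pi\le Ct\,\E_{t,x}\nu_t<\infty$. Since $\Pi\ge\nu_t(\nu_t-1)$, this gives $\E_{t,x}\nu_t\le Ct$ and $\E_{t,x}\Pi\le Ct^2$. The norm $a_j$ of the $j$-th largest jump satisfies $j(j-1)a_j^\eta\le\Pi$. As $2\beta<\eta$, it follows that
$$\Sigma\le C\,\Pi^{\beta/\eta}\nu_t^{1-2\beta/\eta}\le C\,\Pi^{1/2},$$
which proves the second bound.

Integrating \eqref{fat} in $x$ gives $\int_{|y|>R}K\le CR^{-\eta/2}$, so $\int K(y)|y|^\beta\dd y<\infty$. Hence $\nu_t+|S_t|^\beta\le Ct$ with $\PP$-probability at least $1/2$. The last bound now follows from
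$p(t,x)\ge\E\big[\frac{t}{\nu_t+1}(K*\1_D)(x-S_t)\big]$ and $K*\1_D(y)\ge ce^{-|y|^\alpha}$.
\end{proof}

Set $\omega(t):=e^{-t}$ in cases (A) and (B), and $\omega(t):=0$ in case (C).

\begin{lemma}\label{Llin}
\begin{itemize}
\item[(i)] There is $\gamma>0$ such that $e^{m(t+s)-m(t)}\hat p(s,y)\ge ce^{\gamma s}$ for all $t\ge0$, $s\ge1$ and $|y|\le1$.
\item[(ii)] Let $t,t'\ge1$, $|t-t'|\le2$ and $|x-x'|\le1$. If $\Gamma(t,x)\ge\omega(t)$, then $\Gamma(t',x')\ge c\,\Gamma(t,x)$. Consequently one always has $\Gamma(t,x)\le C\,\Gamma(t',x')+\omega(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Case (C) follows from Lemma \ref{Lfat}. In the other cases, $c_0:=\inf_{|y|\le1}\hat p(1,y)$ is positive by \eqref{insert}. In view of \eqref{super}, it is enough to find an integer $n$ with $e^{rn}\hat p(n,0)>1$. The function $L$ is lower semicontinuous and tends to $\infty$ at infinity. So the infimum of $r+L$ over the range given in Assumption \ref{AC} is positive.

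We use Cram\'er's theorem in two forms that need no moment assumption. In case (A), $\frac1n\log\PP(S_n\ge0)\to\inf_{\lambda\ge0}L(\lambda)$ by \cite{CP}, and we are done. In case (B), $\liminf\frac1n\log\PP(|S_n|<\varepsilon n)\ge\inf L$ for each $\varepsilon>0$, by \cite[Corollary 6.1.6]{DZ}. With $j=\lceil\varepsilon n\rceil$ one has $\hat p(n+j,0)\ge c_0^j\,\PP(|S_n|<\varepsilon n)$. It remains to take $\varepsilon$ small and $n$ large.

(ii) By \eqref{insert} and the series for $P_t$,
$$
p(t',x')\ge c\,e^{\oK(t-t')}\,p(t,x)\,\E_{t,x}\big[(t'/t)^{\nu_t}(1+\nu_t/t')^{-k_0}\big].
$$
If $\Gamma(t,x)\ge\omega(t)$, then $\E_{t,x}\nu_t\le Ct$ by (P3) or Lemma \ref{Lfat}. Since $t'/t\ge e^{-C/t}$, Markov's inequality bounds the last expectation from below.
\end{proof}

We continue with two lower bounds for the nonlinear problem. The first is a uniform hair trigger property.

\begin{lemma}\label{Lhair}
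For each $\varepsilon\in(0,1]$ there is a positive nondecreasing function $\Theta$ on $[0,\infty)$, with $\Theta(\infty)=1$, such that for all $t_0\ge0$ and $x\in\R^d$,
$$
u(t_0)\ge\varepsilon\1_{x+D}\quad\Longrightarrow\quad u(t_0+s,x)\ge\Theta(s),\ \ \forall s\ge0 .
$$
\end{lemma}

\begin{proof}
Fix $s_0\ge1$ such that the lower bound in Lemma \ref{Llin}(i) is at least $2$ at $s=s_0$. We may assume that $\varepsilon$ is small. Then, over a time $s_0$, the solution issued from $\varepsilon\1_{x+D}$ is at least half of the linear one. Hence $u(t_0+s_0)\ge\varepsilon\1_{x+y+D}$ for all $|y|\le1$. By iteration and \eqref{basic}, $u(t_0+s,x')\ge\varepsilon':=\varepsilon e^{-\oK s_0}$ whenever $|x'-x|\le\lfloor s/s_0\rfloor$.

Let $U$ be the spatially constant solution with $U(t_0+s)=\varepsilon'$. The difference $U-u$ solves a linear equation with a bounded coefficient, so
$$
U(t_0+s+\tau)-u(t_0+s+\tau,x)\le e^{C\tau}\,\PP\big(|S_\tau|>\lfloor s/s_0\rfloor\big).
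$$
By (f1) and (f2), $U(t_0+s+\tau)\to1$ as $\tau\to\infty$, uniformly in $t_0+s$. We conclude by taking first $\tau$ and then $s$ large.
\end{proof}

\begin{lemma}\label{LFK}
If $u_0=\varepsilon\1_D$, then for all integers $N\ge1$ and all $x$,
$$
u(N,x)\ge c\,N\,\Gamma(N,x)\ \E_{N,x}\exp\Big(-C\sum_{k=1}^{N-1}u(k,X_k)\Big).
$$
\end{lemma}

\begin{proof}
Let $z$ solve the equation in \eqref{Pb} on $[n,n+1]$, with $z(n)=\varphi$ and $0\le\varphi\le u(n)$. By Jensen's inequality, $z(n+s)^2\le CP_s*\varphi^2$ for $s\in[0,1]$. Duhamel's formula then gives, for some $C_1\ge1$,
$$
u(n+1)\ge z(n+1)\ge e^{m(n+1)-m(n)}P_1*(\varphi-C_1\varphi^2).
$$
For $\varphi=u(n)\wedge\frac1{2C_1}$ one has $\varphi-C_1\varphi^2\ge u(n)e^{-Cu(n)}$. It remains to iterate from $n=N-1$ down to $n=0$.
\end{proof}

\subsection{Key lemmas}

In this subsection we are in case (A) or (B). The first key lemma says that \eqref{super} can be reversed along typical paths. The loss depends only on the shorter of the two time intervals.

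\begin{lemma}\label{K1}
There is $\kappa\in(0,1]$ such that, for all integers $0\le s<n$ and all $x$, the variable
$$
Z_s:=\frac{p(n,x)}{p(s,X_s)\,\hat p(n-s,S_n-S_s)}\ge1
$$
satisfies $\E_{n,x}Z_s^\kappa\le C\,h(n,x)\,\big(1+s\wedge(n-s)\big)$.
\end{lemma}

\begin{proof}
Write $Y=S_n-S_s$, $h=h(n,x)$ and $\ell=1+s\wedge(n-s)$. It suffices to show that $\PP_{n,x}(Z_s>z)\le Ch\ell z^{-c}$ for $z\ge1$.

\emph{Case (A).} Set $a=p(s,x-Y)$ and $b=p(n-s,Y)$, so that $Z_s>z$ means $ab<p(n,x)/z$. Since $p(k,y)=\PP(S_k\ge y)$, we have
\begin{equation}\label{unif}
\PP\big(p(k,S_k)\le\tau\big)\le\tau,\qquad\forall\tau>0 .
\end{equation}
Together with (P2), this gives $\PP_{n,x}(a\le a_0,\ b\le b_0)\le a_0b_0/p(n,x)$ for all $a_0,b_0>0$. Hence, for each integer $j\ge0$,
$$
\PP_{n,x}\big(Z_s>z,\ e^{-j-1}<a\le e^{-j}\big)\le e/z,
$$
and the same bound holds with $b$ in place of $a$.

By \eqref{unif} we also have $\E\,p(k,S_k)^{-1/2}\le2$. Moreover $a\ge p(s,S_s)$ under $\PP_{n,x}$, because $X_s\le S_s$. So (P1) and (P3) give $\E_{n,x}\log(1/a)\le Chs$ and $\E_{n,x}\log(1/b)\le Ch(n-s)$. We use $a$ if $s\le n-s$ and $b$ otherwise. Summing over $j<j_0$ and applying Markov's inequality, we get
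$$\PP_{n,x}(Z_s>z)\le ej_0/z+Ch\ell/j_0.$$
Take $j_0=\lceil\sqrt z\,\rceil$.

\emph{Case (B).} One has $\E e^{|S_k|^\beta}\le e^{Ck}$, so $\E_{n,x}|S_k|^\beta\le Chk$ by (P3). For $R\ge1$, the event
$$
\Omega_R:=\{\nu_s\le Rs,\ \ \nu_n-\nu_s\le R(n-s),\ \ |S_s|\wedge|Y|\le R\}
$$
therefore satisfies $\PP_{n,x}(\Omega_R^c)\le Ch\ell R^{-\beta}$. Let $\mathcal Y$ be the set of points $y$ within distance $R+1$ of $0$ or of $x$ such that
$$0<p(s,x-y)\,\hat p(n-s,y)<p(n,x)/z.$$
On $\Omega_R\cap\{Z_s>z\}$ one has $Y\in\mathcal Y$. Cover $\mathcal Y$ by at most $CR^d$ open unit balls with centres in $\mathcal Y$. For such a centre $y$, \eqref{insert} gives
\begin{align*}
\PP\big(|Y-y|<1,\ \nu_n-\nu_s\le R(n-s)\big)&\le CR^{k_0}\,\hat p(n-s,y),\\
\PP\big(|x-y-S_s|<2,\ \nu_s\le Rs\big)&\le CR^{k_0}\,p(s,x-y).
\end{align*}
The second bound is trivial for $s=0$, since then $p(0,x-y)=1$. These two events are independent under $\PP$, and both occur on $\Omega_R\cap\{|Y-y|<1,\ x-S_n\in D\}$. Thus
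$$\PP_{n,x}(Z_s>z)\le Ch\ell R^{-\beta}+CR^{d+2k_0}/z.$$
Take $R=z^{1/(d+2k_0+\beta)}$.
\end{proof}

In cases (A) and (B) it is convenient to replace $\Gamma$ by
$$
g(n,x):=\frac{e^{rn}p(n,x)}{n}\asymp\Gamma(n,x),\qquad\text{and to set}\qquad \hat g(n,y):=\frac{e^{rn}\hat p(n,y)}{n}.
$$
For integers $k,n\ge1$ one has $kn/(k+n)\ge1/2$, so \eqref{super} gives
\begin{equation}\label{superg}
g(k+n,x+y)\ge\tfrac12\,g(k,x)\,\hat g(n,y),\qquad \hat g(k+n,x+y)\ge\tfrac12\,\hat g(k,x)\,\hat g(n,y).
\end{equation}

The second key lemma says that the path spends little time near any given level of $g$. Only the randomness of the jump times is used, which is why the tail of $K$ plays no role. Set $\psi(a):=a\wedge a^{-1}$.

\begin{lemma}\label{K2}
Let $\theta>0$. For all integers $n,M\ge1$, all $x$ and all $z>0$,
$$
\sum_{M\le s<2M,\ s\le n}\E_{n,x}\,\psi\big(g(s,X_s)/z\big)^\theta\le C\sqrt{h(n,x)\,M}.
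$$
\end{lemma}

\begin{proof}
By \eqref{super} and Lemma \ref{Llin}(i), $g(s',y)\ge ce^{\gamma(s'-s)}g(s,y)$ for integers $M\le s<s'<2M$. So, for fixed $y$, an interval $[a,2a]$ contains $g(s,y)$ for a bounded number of these $s$. Hence
\begin{equation}\label{fixed}
\sum_{M\le s<2M}\psi\big(g(s,y)/z\big)^\theta\le C,\qquad\forall y\in\R^d .
\end{equation}
Condition on $\nu=\nu_n$ and on the successive positions $x_0,\dots,x_\nu$ of $X$. By (P1), the number of jumps in $[0,s]$ equals $j$ with probability $b_j(s/n)$, where $b_j(q)=\binom\nu jq^j(1-q)^{\nu-j}$. In that event $X_s=x_j$. By \eqref{fixed}, the conditional expectation of the sum in the lemma is at most
$$C\sum_{j=0}^\nu\ \max_{0\le q\le q_0}b_j(q),\qquad q_0:=1\wedge\frac{2M}n.$$
For $j\ge\nu q_0$ the maximum is attained at $q_0$, so these terms add up to at most $1$. For $j<\nu q_0$, Stirling's formula bounds the maximum by $C(1+j\wedge(\nu-j))^{-1/2}$. The total is thus at most $C\sqrt{1+\nu q_0}$. We conclude by (P3) and Jensen's inequality.
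\end{proof}

\section{Proof of the spreading properties}

We first construct the function that serves as a super-solution in cases (A) and (B). We then prove the upper bounds, and use them to prove the lower bounds.

\subsection{A solution of the linear problem outside the invaded region}

Assume (A) or (B). For integers $n\ge1$, set
$$
G_n:=e^{rn}P_n,\qquad \mathcal I_n:=\{y:\ \hat g(n,y)\ge4\},\qquad \chi_n:=1\wedge\frac4{\hat g(n,\cdot)} .
$$
By \eqref{superg}, $\mathcal I_k+\mathcal I_n\subset\mathcal I_{k+n}$. Define finite measures $w_n$ by
\begin{equation}\label{defw}
\sum_{n\ge0}\zeta^nw_n=\exp\Big(\sum_{n\ge1}\frac{\zeta^n}n\,\chi_nG_n\Big).
\end{equation}
This is an identity of formal power series in $\zeta$, in which measures are multiplied by convolution. Replacing $\chi_n$ by $1$ would give $\sum_{n\ge0}\zeta^nG_n=(\delta_0-\zeta G_1)^{-1}$. Hence $w_0=\delta_0$ and $\chi_nG_n/n\le w_n\le G_n$. Finally, set
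$$
W_n:=w_n*\1_D,\qquad \sigma_1:=\inf\{n\ge1:\ S_n\in\mathcal I_n\}.
$$

\begin{proposition}\label{PW}
Let $0<\theta\le\kappa/32$. For all $n\ge1$ and $x\in\R^d$, the following hold.
\begin{itemize}
\item[(i)] If $g(n,x)<4$, then $W_n(x)=G_1*W_{n-1}(x)$. Otherwise $W_n(x)\ge4$.
\item[(ii)] $W_n(x)\le C\,g(n,x)^{1-\theta}$.
\item[(iii)] $\PP_{n,x}(\sigma_1>n)\le C\,n^{-1}g(n,x)^{-\theta}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) From \eqref{defw},
$$
(\delta_0-\zeta G_1)*\sum_{n\ge0}\zeta^nw_n=\exp\Big(-\sum_{n\ge1}\frac{\zeta^n}n(1-\chi_n)G_n\Big).
$$
Each measure $(1-\chi_k)G_k$ is concentrated on $\mathcal I_k$. By stability under addition, the coefficient of $\zeta^n$ on the right is concentrated on $\mathcal I_n$. Therefore
\begin{equation}\label{eqw}
w_n=G_1*w_{n-1}\quad\text{on }\R^d\setminus\mathcal I_n .
\end{equation}
Now $W_n(x)=w_n(x-D)$, and $\hat g(n,\cdot)\le g(n,x)$ on $x-D$. If $g(n,x)<4$, then \eqref{eqw} applies on $x-D$. Otherwise $\chi_n\ge4/g(n,x)$ on $x-D$, and $w_n\ge\chi_nG_n/n$ gives $W_n(x)\ge4$.

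(ii) Set $\rho(n,x):=W_n(x)/g(n,x)\le n$ and $A_n:=\sup_x\rho(n,x)g(n,x)^\theta\le ne^{rn}$. We must show that $(A_n)$ is bounded. If $h(n,x)\ge r+2$, then $g(n,x)\le e^{-n}$ and $\rho g^\theta\le1/\theta$. So let $h(n,x)<r+2$.

Differentiating \eqref{defw} in $\zeta$ gives $nw_n=\sum_{s=0}^{n-1}(\chi_{n-s}G_{n-s})*w_s$. By (P2), this yields
\begin{equation}\label{rec}
\rho(n,x)=\E_{n,x}\,\chi_n(S_n)+\sum_{s=1}^{n-1}\frac1s\,\E_{n,x}\big[\rho(s,X_s)\,\chi_{n-s}(S_n-S_s)\big].
\end{equation}
Set $R_s:=g(s,X_s)/g(n,x)$. By the definition of $Z_s$,
$$
\chi_n(S_n)\le\big(4Z_0/g(n,x)\big)^\theta,\qquad \chi_{n-s}(S_n-S_s)\le(1\wedge4sZ_sR_s)^{2\theta}.
$$
Multiply \eqref{rec} by $g(n,x)^\theta$ and apply Lemma \ref{K1} to $Z_0$. We obtain
$$
\rho(n,x)g(n,x)^\theta\le C+\sum_{s=1}^{n-1}A_s\,b_s,\qquad b_s:=\frac1s\,\E_{n,x}\big[(4sZ_s)^{2\theta}\psi(R_s)^\theta\big].
$$
Lemma \ref{K1} gives $\E_{n,x}(sZ_s)^\kappa\le Cs^2$, hence $\E_{n,x}(sZ_s)^{4\theta}\le Cs^{1/4}$. By the Cauchy-Schwarz inequality and Lemma \ref{K2},
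$$
\sum_{M\le s<2M,\ s<n}b_s\le\frac CM\,\big(M^{5/4}\big)^{1/2}\big(M^{1/2}\big)^{1/2}=CM^{-1/8}.
$$
So $\sum_sb_s\le C$, and $\sum_{s\ge M_0}b_s\le1/2$ for some $M_0$ independent of $(n,x)$. It follows that
$$A_n\le C+C\max_{s<M_0}A_s+\tfrac12\max_{s<n}A_s,$$
and $(A_n)$ is bounded.

(iii) By \eqref{eqw} and induction, $e^{rn}\PP(S_n\in\cdot\,,\ \sigma_1>n)\le w_n$. Evaluating on $x-D$ gives $\PP_{n,x}(\sigma_1>n)\le\rho(n,x)/n$, and (ii) applies.
\end{proof}

\subsection{Proof of Theorem \ref{Tup}}

Since $u\le1$, it is enough to treat $0<\theta\le\kappa/32$ in cases (A) and (B), and $\theta=0$ in case (C). We first show that
\begin{equation}\label{upint}
u(n,x)\le C\,\Gamma(n,x)^{1-\theta}\qquad\text{for all integers }n\ge1 .
\end{equation}

\emph{Cases (A) and (B).} The functions $\tilde u_n:=e^{rn-m(n)}u(n)$ are bounded by a constant $C_0\ge1$. They satisfy $\tilde u_0\le W_0$ and $\tilde u_n\le G_1*\tilde u_{n-1}$. By Proposition \ref{PW}(i) and induction, $\tilde u_n\le C_0W_n$. Proposition \ref{PW}(ii) now gives \eqref{upint}.

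\emph{Case (C).} Under $\PP_{t,x}$, if $\nu_t\ge1$ then $x-y_*\in(S_t-y_*)+D$ and $|S_t-y_*|^\beta\le\Sigma$. By Lemma \ref{Lfat},
$$
\Gamma(t,x-y_*)\ge c\,t^{-1}\exp\big(\mu_0t-\Sigma^{\alpha/\beta}-Ct^{\alpha/\beta}\big).
$$
For $t$ larger than some $t_0\ge1$, this is at least $t$ when $\Sigma^{\alpha/\beta}\le\mu_0t/2$. The latter condition fails with probability at most $Ct^{1-\beta/\alpha}$. Moreover $\PP_{t,x}(\nu_t=0)\le e^{-\oK t}/\hat p(t,0)$, which is exponentially small.

For any Borel $\varphi\ge0$, the series for $P_t$ gives
$$
t\int K(y)\varphi(y)\,p(t,x-y)\dd y=p(t,x)\,\E_{t,x}\sum_{i\le\nu_t}\varphi(y_i).
$$
We take $\varphi(y)=\1\{\Gamma(t,x-y)\ge t\}$ and keep only the jump $y_*$. Since $\Gamma-1\ge(1-1/t)\Gamma$ where $\Gamma\ge t$, there are $\delta,C_2>0$ such that
\begin{equation}\label{gain}
K*(\Gamma-1)^+\ge(1-C_2t^{-\delta})\,\Gamma/t,\qquad t\ge t_0 .
\end{equation}
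Let $a(t)$ solve $a'=C_2t^{-1-\delta}a$ with $a(t_0)=t_0$. This function is bounded and at least $1$. Set $\bar u:=a\Gamma$. Since $\partial_t\Gamma=K*\Gamma+(\mu-\oK-1/t)\Gamma$, \eqref{gain} gives
$$
\partial_t\bar u-K*(\bar u\wedge1)-(\mu-\oK)\bar u=(a'-a/t)\,\Gamma+K*(a\Gamma-1)^+\ge0 .
$$
The function $u$ satisfies the opposite inequality, and $u\le t\Gamma\le t_0\Gamma$ for $t\le t_0$. By comparison, $u\le C\Gamma$ for all $t\ge1$.

\emph{Conclusion.} Let $t\ge2$. By \eqref{basic}, \eqref{upint}, Lemma \ref{Llin}(ii) and \eqref{vG},
$$
u(t,x)\le e^{\oK}u(\lceil t\rceil,x)\le C\big(\Gamma(t-1,x)+\omega(t)\big)^{1-\theta}\le C\big(v(t,x)/t+\omega(t)\big)^{1-\theta}.
$$
This proves the theorem where $v/t\ge\omega(t)$. Elsewhere we are in case (A) or (B), and $u\le v\le te^{-\theta t}(v/t)^{1-\theta}$. \qed

\subsection{Proof of Theorem \ref{Tlow}}

The main step is the following estimate, valid at the front and ahead of it.

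\begin{proposition}\label{Pband}
Let $u_0=\varepsilon\1_D$ with $\varepsilon\in(0,1]$, and let $b\ge1$. There is $c>0$ such that $u(N,x)\ge c\,\Gamma(N,x)$ for all integers $N\ge1$ and all $x$ with $\omega(N)/b\le\Gamma(N,x)\le b$.
\end{proposition}

\begin{proof}[Proof in cases (A) and (B)]
Here $h(N,x)\le C$ and, after enlarging $b$, $g(N,x)\le b$. Write
$$g_k:=g(k,X_k),\qquad \hat g_k:=\hat g(k,S_k),\qquad q(a):=(1\wedge a)^{1/2}.$$
Under $\PP_{N,x}$ one has $\hat g_k\le g_k$, and $u(k,X_k)\le Cq(g_k)$ by \eqref{upint}. We begin with a summability property.

\begin{claim}\label{cl}
Let $\tau>0$, and let $H_k\ge0$ be random variables with $\E_{N,x}H_k^8\le Ck^2$. Then
$$
\sum_{k=1}^N\E_{N,x}\big[\1_{\{\sigma_1>k\}}(1\wedge g_k)^\tau H_k\big]\le C .
$$
\end{claim}

Indeed, take $\theta=\frac\tau2\wedge\frac\kappa{32}$. By (P2) and Proposition \ref{PW}(iii),
$$\E_{N,x}\big[\1_{\{\sigma_1>k\}}(1\wedge g_k)^\tau\big]\le\frac Ck\,\E_{N,x}\psi(g_k)^\theta.$$
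By Lemma \ref{K2}, the sum of these terms over $M\le k<2M$ is at most $CM^{-1/2}$. By H\"older's inequality, the corresponding part of the sum in the claim is at most $C(M^{-1/2})^{7/8}(M^3)^{1/8}=CM^{-1/16}$. Summing over dyadic $M$ proves the claim.

\medskip\noindent\emph{Step 1: choice of a rotation.}
The increments $\xi_i=S_i-S_{i-1}$, $1\le i\le N$, are exchangeable. For a nonempty set $I\subset\{1,\dots,N\}$, put
$$
\hat g(I):=\hat g\Big(|I|,\sum_{i\in I}\xi_i\Big),\qquad g(I):=g\Big(|I|,\ x-\sum_{i\notin I}\xi_i\Big).
$$
Intervals below are intervals of integers, so that $g((0,k])=g_k$ and $\hat g((0,k])=\hat g_k$. Call $I$ \emph{invaded} if $\hat g(I)\ge4$. By \eqref{superg}, if $I'$ is invaded and disjoint from $I$, then
\begin{equation}\label{double}
g(I\cup I')\ge2g(I),\qquad \hat g(I\cup I')\ge2\hat g(I).
\end{equation}
Set $\sigma_0=0$, and let $\sigma_{j+1}$ be the least $t\in(\sigma_j,N]$ such that $(\sigma_j,t]$ is invaded, as long as there is one. This is consistent with the earlier definition of $\sigma_1$. We obtain $J\ge0$ \emph{blocks} $(\sigma_{j-1},\sigma_j]$. With $\sigma:=\sigma_J$, no interval $(\sigma,t]$ is invaded.

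For $0\le a\le N$, define
$$
\mathcal E(a):=\sum_{k=1}^{N-1}q\big(g(\{a+1,\dots,a+k\}\bmod N)\big).
$$
These variables all have the same law, and $\mathcal E(N)=\mathcal E(0)=\sum_{k<N}q(g_k)$. By Lemma \ref{LFK} and Jensen's inequality,
$$
\frac{u(N,x)}{\Gamma(N,x)}\ge c\,\E_{N,x}\sum_{a=0}^{N-1}e^{-C\mathcal E(a)}\ge c\,\E_{N,x}\,e^{-C\mathcal E(\sigma)}\ge c\exp\big(-C\,\E_{N,x}\mathcal E(\sigma)\big).
$$
Moreover $\mathcal E(\sigma)\le\mathcal E_1+\mathcal E_2$, where
$$
\mathcal E_1:=\sum_{k=1}^{N-\sigma}q\big(g((\sigma,\sigma+k])\big),\qquad \mathcal E_2:=\sum_{s=1}^{\sigma-1}q\big(g((s,\sigma]^c)\big).
$$
It remains to bound the expectations of $\mathcal E_1$ and $\mathcal E_2$.

\medskip\noindent\emph{Step 2: the sum $\mathcal E_1$.}
Fix $k$. For $0\le a\le N-k$, let $\pi_a$ be the permutation that moves $\xi_{a+1},\dots,\xi_{a+k}$ to the beginning and keeps the other increments in order. Suppose that $\xi'=\pi_a\xi$ and $\sigma(\xi)=a$. Then $\sigma_1(\xi')>k$, and $g_k(\xi')$ is the value of $g((a,a+k])$ for $\xi$.

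Given $\xi'$, we count the possible values of $a$. Cut the last $N-k$ increments of $\xi'$ into blocks by the rule of Step 1. Then $a$ is one of the cut points, $0$ included. It is determined by the number $i$ of blocks that follow it. These $i$ blocks and the first $k$ increments of $\xi'$ together form an interval $(a,t]$ of $\xi$, which is not invaded. By \eqref{double}, $2^i\hat g_k(\xi')<4$. So there are at most $1+\log_2(4/\hat g_k(\xi'))$ possible values of $a$. Since each $\pi_a$ preserves the law of $\xi$,
$$
\E_{N,x}\mathcal E_1\le\sum_{k=1}^N\E_{N,x}\big[\1_{\{\sigma_1>k\}}(1\wedge g_k)^{1/4}H_k\big],\qquad H_k:=(1\wedge g_k)^{1/4}\big(1+\log_2^+(4/\hat g_k)\big).
$$
Given $X_k$, the ratio $g_k/\hat g_k$ is the variable $Z_0$ of Lemma \ref{K1} for the law $\PP_{k,X_k}$. Also $h(k,X_k)\le1+r+\log^+(1/g_k)$. Hence
$$
\E_{N,x}[H_k^8\mid X_k]\le C(1\wedge g_k)^2\big(1+\log^+(1/g_k)\big)^8\le C,
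$$
and Claim \ref{cl} gives $\E_{N,x}\mathcal E_1\le C$.

\medskip\noindent\emph{Step 3: the sum $\mathcal E_2$.}
Let $\tau=\kappa/8$, so that $q(a)\le a^\tau$. We remove blocks one at a time and apply \eqref{double}. If $s=\sigma_i$ with $1\le i<J$, then $g((s,\sigma]^c)\le2^{i-J}b$. If $\sigma_{i-1}<s<\sigma_i$, then $g((s,\sigma]^c)\le2^{i-J}g((s,\sigma_i]^c)$. Therefore
$$
\mathcal E_2\le C+\sum_{i=1}^J2^{(i-J)\tau}F_i,\qquad F_i:=\sum_{\sigma_{i-1}<s<\sigma_i}g((s,\sigma_i]^c)^\tau .
$$
By the definition of $g(I)$, each $F_i$ is the same function of the increments in the $i$-th block. Exchanging the first and the $i$-th blocks is an involution of the event $\{J=j\}$, for $i\le j$. Once the lengths of the blocks are specified it is a fixed permutation, so it preserves the law of $\xi$. Thus $\E_{N,x}[F_i;J=j]=\E_{N,x}[F_1;J=j]$, and
\begin{equation}\label{E2}
\E_{N,x}\mathcal E_2\le C+C\sum_{s=1}^{N-1}\E_{N,x}\big[\1_{\{s<\sigma_1\le N\}}\,g((s,\sigma_1]^c)^\tau\big].
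\end{equation}

Let $1\le s<t\le N$. On $\{\sigma_1=t\}$ one has $\hat p(t,S_t)\ge4te^{-rt}$. By \eqref{super} and the inequality $N/t\le N-t+1$,
$$
p(N-t,x-S_t)\le\frac{p(N,x)}{\hat p(t,S_t)}\le b\,(N-t+s)\,e^{-r(N-t)} .
$$
Since $g((s,t]^c)=g(N-t+s,\,x-S_t+S_s)$, it follows that on this event
\begin{align*}
g((s,t]^c)\,p(N-t,x-S_t)&\le b\,e^{rs}\,p(N+s-t,\,x-S_t+S_s)\\
&=b\,e^{rs}\,\PP\big(x-(S_{N+s}-S_s)\in D\mid\mathcal F_t\big).
\end{align*}
Multiply by $\1_{\{\sigma_1=t\}}$, sum over $t\in(s,N]$, and take the $\PP$-expectation given $\mathcal F_s$. The right-hand side contributes at most $b\,e^{rs}p(N,x)\1_{\{\sigma_1>s\}}$. By (P2), we conclude that
$$
\E_{N,x}\big[\1_{\{s<\sigma_1\le N\}}\,g((s,\sigma_1]^c)\mid\mathcal F_s\big]\le\1_{\{\sigma_1>s\}}\frac{b\,e^{rs}p(N,x)}{p(N-s,x-S_s)}=\1_{\{\sigma_1>s\}}\,b\,s\,\hat g_s\,\widetilde Z_s ,
$$
where
$$\widetilde Z_s:=\frac{p(N,x)}{p(N-s,x-S_s)\,\hat p(s,S_s)}.$$
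By (P1), $\widetilde Z_s$ has the same law as $Z_{N-s}$. So $H_s:=(s\widetilde Z_s)^\tau$ satisfies $\E_{N,x}H_s^8\le Cs^2$, by Lemma \ref{K1}. On $\{\sigma_1>s\}$ one has $\hat g_s\le4(1\wedge g_s)$. By the conditional Jensen inequality, the $s$-th term in \eqref{E2} is therefore at most $C\,\E_{N,x}[\1_{\{\sigma_1>s\}}(1\wedge g_s)^\tau H_s]$. Claim \ref{cl} gives $\E_{N,x}\mathcal E_2\le C$.
\end{proof}

\begin{proof}[Proof in case (C)]
By Lemma \ref{Lfat}, $\Sigma\le CN$ with $\PP_{N,x}$-probability at least $1/2$. Condition on a collection of jumps with this property. Let $\Sigma_j$ be the part of $\Sigma$ coming from jumps after time $N-j$. By (P1), its conditional mean is at most $Cj$.

Fix $\tau\in(1,\beta/\alpha)$. Markov's inequality along dyadic values of $j$ gives a constant $A$ such that, with conditional probability at least $1/2$, $\Sigma_j\le Aj^\tau$ for all $j\ge1$. Independently, the jump $y_*$, if there is one, occurs in $[0,1]$ with probability $1/N$. So, with $\PP_{N,x}$-probability at least $1/(4N)$,
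$$|S_N-S_{N-j}|^\beta\le Aj^\tau\qquad\text{for all }1\le j<N.$$
On this event, \eqref{super} and Lemma \ref{Lfat} give
$$
\Gamma(N-j,X_{N-j})\le\frac N{N-j}\,\frac{e^{-\mu_0j}\,\Gamma(N,x)}{\hat p(j,S_N-S_{N-j})}\le C(j+1)\exp\big(-\mu_0j+Cj^{\tau\alpha/\beta}\big).
$$
The right-hand side is summable in $j$. By \eqref{upint}, $\sum_{k=1}^{N-1}u(k,X_k)\le C$ on this event, and Lemma \ref{LFK} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlow}]
Let $\underline u$ be the solution for $t\ge1$ with $\underline u(1)=\varepsilon_0\1_D$. By \eqref{vG}, $u\ge\underline u$. Shifting time by $1$ preserves our assumptions and changes $\Gamma$ by a bounded factor. So Proposition \ref{Pband} gives, for each $b\ge1$,
\begin{equation}\label{band}
\underline u(N+1,x)\ge c_b\,\Gamma(N,x)\qquad\text{whenever }\ \omega(N)/b\le\Gamma(N,x)\le b .
\end{equation}
Since $v/t\le\Gamma$, it is enough to prove the theorem with $\Gamma$ in place of $v/t$. Let $t\ge2$ and $\Gamma(t,x)\ge\omega(t)$, and set $n=\lfloor t\rfloor-1$. By Lemma \ref{Llin}(ii), $\Gamma(n,x)\ge c\,\Gamma(t,x)$.

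If $\Gamma(n,x)\le1$, then \eqref{band} and \eqref{basic} give $u(t,x)\ge c\,\Gamma(t,x)$. This situation does not occur when $\Gamma(t,x)$ is large.

Otherwise, let $N\le n$ be the first positive integer with $\Gamma(N,x)>1$. By Lemma \ref{Llin}(ii) and the boundedness of $\Gamma(1,\cdot)$, one has $c\le\Gamma(N,\cdot)\le C$ on $x+B_1$. By \eqref{band}, $\underline u(N+1)\ge c\1_{x+D}$. (For front-like data we use here that $\underline u$ is nonincreasing in $x$.) Lemma \ref{Lhair} then gives
$$u(t,x)\ge\Theta(t-N-1)\ge\Theta(0)>0,$$
which completes the proof of (i). Finally, iterating Lemma \ref{Llin}(ii) yields $\Gamma(t,x)\le C^{t-N+1}$. So $t-N$ is large when $\Gamma(t,x)$ is large, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
For $s\ge2$ one has $P_s*u_0\ge\varepsilon_0\,p(s-1,\cdot)\ge\varepsilon_0\,\hat p(s-1,0)\,u_0$. By Lemma \ref{Llin}(i),
$$
\frac{v(t+s,x)}{t+s}\ge\frac{c\,e^{\gamma s}}{1+s}\ \frac{v(t,x)}t,\qquad\forall t,s\ge2 .
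$$
Hence $T=T(x)$ is finite. By continuity, $v(T,x)\ge T$, with equality if $T>2$. The same inequality shows that $v/t$ is uniformly large for $t\ge T+s$, and uniformly small for $2\le t\le T-s$, when $s$ is large. Theorems \ref{Tup} and \ref{Tlow}(ii) give the result.
\end{proof}

\subsection{A tail condition is needed for localized data}\label{Sex}

Let $d=1$, $f=1-u$, $u_0=\1_{(-1,1)}$ and
$$
K=\sum_{j\ge4}\frac{2^{-j}}{R_j}\,\1_{[-2R_j,2R_j]},\qquad R_j=e^{4^j}.
$$
Then $\oK=1/2$, and all the conditions of case (B) hold except the moment condition. We show that the conclusion of Theorem \ref{Tup} fails.

Fix $j\ge4$ and set $R=R_j$ and $\varepsilon=2^{-j}/R$. One has $u(1)\ge e^{-1/2}K*u_0\ge\varepsilon\1_{[-R,R]}$. Let $z(t):=\varepsilon e^tP_t*\1_{[-R,R]}$. Both $z$ and $v$ are even and nonincreasing in $|x|$, since convolution preserves this class. Moreover $z(t+s,0)\ge e^{s/2}z(t,0)$.

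Let $T$ be defined by $z(T,0)=1$. Then $T\ge\log(1/\varepsilon)\ge4^j$ and $\int_0^Tz(s,0)\dd s\le2$. The function $z(t,x)\exp(-\int_0^tz(s,0)\dd s)$ is a sub-solution on $[0,T]$. By symmetry, $z(T,R/2)\ge\varepsilon e^T\PP(0\le S_T\le R)\ge1/2$. Hence
$$u(T+1,R/2)\ge e^{-2}/2.$$
On the other hand,
$$
v(T+1,R/2)\le\frac1R\int_{-R/2}^{R/2}v(T+1,x)\dd x\le\frac{2}{R\,\varepsilon}\,z(T+1,0)\le2^{j+1}e .
$$
At these points $v/t\le2^{1-j}e$ tends to $0$ as $j\to\infty$, while $u$ stays bounded away from $0$.

\begin{small}
\begin{thebibliography}{99}

\bibitem{AR} L. Addario-Berry and B. Reed. Minima in branching random walks. \emph{Ann. Probab.}, 37:1044--1079, 2009.

\bibitem{Ai} E. A\"id\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.}, 41:1362--1426, 2013.

\bibitem{AW} D. G. Aronson and H. F. Weinberger. Multidimensional nonlinear diffusion arising in population genetics. \emph{Adv. Math.}, 30:33--76, 1978.

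\bibitem{BHM} J. Barral, Y. Hu, and T. Madaule. The minimum of a branching random walk outside the boundary case. \emph{Bernoulli}, 24:801--841, 2018.

\bibitem{Ba} G. Baxter. An operator identity. \emph{Pacific J. Math.}, 8:649--663, 1958.

\bibitem{BZ} J. Blanchet and Z. Zhang. Tightness analysis of first passage times of $d$-dimensional branching random walk. arXiv:2410.02635, 2024.

\bibitem{BGHP} E. Bouin, J. Garnier, C. Henderson, and F. Patout. Thin front limit of an integro-differential Fisher-KPP equation with fat-tailed kernels. \emph{SIAM J. Math. Anal.}, 50:3365--3394, 2018.

\bibitem{Br} M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.}, 44(285), 1983.

\bibitem{CR} X. Cabr\'e and J.-M. Roquejoffre. The influence of fractional diffusion in Fisher-KPP equations. \emph{Comm. Math. Phys.}, 320:679--722, 2013.

\bibitem{CP} R. Cerf and P. Petit. A short proof of Cram\'er's theorem in $\R$. \emph{Amer. Math. Monthly}, 118:925--931, 2011.

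\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd edition. Springer, 1998.

\bibitem{DJ} A. Ducrot and Z. Jin. Spreading properties for non-autonomous Fisher-KPP equations with nonlocal diffusion. \emph{J. Nonlinear Sci.}, 33, 2023.

\bibitem{Du} R. Durrett. Maxima of branching random walks. \emph{Z. Wahrsch. Verw. Gebiete}, 62:165--170, 1983.

\bibitem{DGH} P. Dyszewski, N. Gantert, and T. H\"ofelsauer. The maximum of a branching random walk with stretched exponential tails. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 59:539--562, 2023.

\bibitem{FT} D. Finkelshtein and P. Tkachov. Accelerated nonlocal nonsymmetric dispersion for monostable equations on the real line. \emph{Appl. Anal.}, 98:756--780, 2019.

\bibitem{Fi} R. A. Fisher. The wave of advance of advantageous genes. \emph{Ann. Eugenics}, 7:355--369, 1937.

\bibitem{Ga} J. Garnier. Accelerating solutions in integro-differential equations. \emph{SIAM J. Math. Anal.}, 43:1955--1974, 2011.

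\bibitem{Gae} J. G\"artner. Location of wave fronts for the multi-dimensional K-P-P equation and Brownian first exit densities. \emph{Math. Nachr.}, 105:317--351, 1982.

\bibitem{Gr} C. Graham. The Bramson correction for integro-differential Fisher-KPP equations. \emph{Commun. Math. Sci.}, 20:563--596, 2022.

\bibitem{Hu} Yuanyang Hu. Nonlocal Fisher-KPP propagation with heavy tails. arXiv:2610.30986, 2026.

\bibitem{JZ} Z. Jin and T. Zhou. Spreading speeds for nonlocal Fisher-KPP equations with time-dependent asymmetric kernels. arXiv:2606.15226, 2026.

\bibitem{KPP} A. N. Kolmogorov, I. G. Petrovsky, and N. S. Piskunov. \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique. \emph{Bull. Univ. \'Etat Moscou}, 1(6):1--26, 1937.

\bibitem{MM} B. Mallein and P. Mi{\l}o\'s. Maximal displacement of a supercritical branching random walk in a time-inhomogeneous random environment. \emph{Stochastic Process. Appl.}, 129:3239--3260, 2019.

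\bibitem{Mc} C. McDiarmid. Minimal positions in a branching random walk. \emph{Ann. Appl. Probab.}, 5:128--139, 1995.

\bibitem{NR} G. Nadin and L. Rossi. Propagation phenomena for time heterogeneous KPP reaction-diffusion equations. \emph{J. Math. Pures Appl.}, 98:633--653, 2012.

\bibitem{Ro} J.-M. Roquejoffre. \emph{The Dynamics of Front Propagation in Nonlocal Reaction-Diffusion Equations}. Springer, 2024.

\bibitem{Sp} F. Spitzer. A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.}, 82:323--339, 1956.

\bibitem{We} H. F. Weinberger. Long-time behavior of a class of biological models. \emph{SIAM J. Math. Anal.}, 13:353--396, 1982.

\bibitem{XLR} W.-B. Xu, W.-T. Li, and S. Ruan. Spatial propagation in nonlocal dispersal Fisher-KPP equations. \emph{J. Funct. Anal.}, 280:108957, 2021.

\end{thebibliography}
\end{small}

\end{document}
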